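\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\q}{\mathrm q}
\newcommand{\rH}{\mathrm H}
\newcommand{\lten}{\otimes^{\mathbb L}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rpd}{red-pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
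\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The depth formula and its failure]{The depth formula and its failure for modules\\ of finite reducing projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible depths of a local ring $R$, two Tor-independent modules $M$ and $N$, and their tensor product, when $M$ has finite reducing projective dimension. A truncated depth formula holds over every local ring, and it is the only constraint on these four numbers.

In particular, the depth formula itself can fail, even if $R$ is Cohen-Macaulay of dimension one and $M$ has reducible complexity. This answers a question of Celikbas-Kobayashi-Laverty-Matsui in the negative, and shows that their theorem for Cohen-Macaulay rings needs an additional hypothesis. Their version of Jorgensen's dependency formula remains true, and we extend it to arbitrary local rings.
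\end{abstract}

\maketitle

\section{Introduction}

In this paper rings are commutative and Noetherian, $(R,\fm,k)$ is a local ring, and modules are finitely generated unless we say otherwise.

Two $R$-modules $M$ and $N$ are \emph{Tor-independent} if $\Tor_i^R(M,N)=0$ for all $i\geq1$. Auslander \cite{Aus} showed that such a pair satisfies the \emph{depth formula}
\[
\depth_R(M)+\depth_R(N)=\depth(R)+\depth_R(M\otimes_RN)
\]
when $\pd_R(M)<\infty$, and Huneke-Wiegand \cite{HW} obtained the same conclusion over complete intersections. In both cases $M$ has reducible complexity in the sense of Bergh \cite{Be}. For such modules the following is known.

\begin{thm}[Bergh-Jorgensen {\cite[3.3--3.6]{BJ}}]\label{thmBJ}
Let $R$ be Cohen-Macaulay, and let $M$ and $N$ be Tor-independent $R$-modules, where $M$ has reducible complexity. The depth formula holds in each of these cases:
\begin{enumerate}[\rm(i)]
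\item $M$ is not maximal Cohen-Macaulay.
\item The Gorenstein dimension of $N$ is finite.
\item $N$ also has reducible complexity.
\end{enumerate}
\end{thm}

Celikbas-Kobayashi-Laverty-Matsui \cite[1.2 and 3.3]{CKLM} stated that conditions (i)--(iii) can be dropped, and that it suffices for $M$ to have finite reducing projective dimension, $\rpd_R(M)<\infty$; see \ref{rdim}. They asked whether the Cohen-Macaulay hypothesis can be dropped as well \cite[3.4]{CKLM}. Their statement has since been used, for example, in \cite[Section 2]{AHT}.

Our main result describes exactly what holds, with no hypothesis on the ring.

\begin{thm}\label{introA}
For nonnegative integers $r,m,n,t$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item There are a local ring $R$ and Tor-independent $R$-modules $M$ and $N$ such that $\rpd_R(M)<\infty$, and $R$, $M$, $N$, $M\otimes_RN$ have depths $r$, $m$, $n$, $t$, respectively.
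\item $\min\{0,\,m-r\}=\min\{0,\,t-n\}$.
\end{enumerate}
\end{thm}

In this notation the depth formula reads $m-r=t-n$. So it holds as soon as either side is negative, and otherwise the two sides are unrelated. We prove (i)$\Rightarrow$(ii) in derived form, assuming only that Tor vanishes eventually; see Theorem \ref{trunc}. That proof is a short refinement of arguments in \cite{CKLM}, where the case $m<r$ is established. Most of our work goes into the converse, which rests on the next theorem.

\begin{thm}\label{introB}
Let $k$ be a field and let $e\geq1$. There are a complete Cohen-Macaulay local $k$-algebra $R$ of dimension $e$ and a maximal Cohen-Macaulay $R$-module $M$ such that:
\begin{enumerate}[\rm(i)]
\item $M$ has reducible complexity, and $\cx_R(M)=e+2$.
\item For all $0\leq i\leq j\leq e$ there is an $R$-module $N_{i,j}$, Tor-independent of $M$, with
\[
\depth_R(N_{i,j})=i\quad\text{and}\quad\depth_R(M\otimes_RN_{i,j})=j.
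\]
\end{enumerate}
\end{thm}

The depth formula fails for $M$ and $N_{i,j}$ whenever $i<j$. Hence the additional conditions in Theorem \ref{thmBJ} cannot simply be omitted, \cite[1.2 and 3.3]{CKLM} are false as stated, and \cite[3.4]{CKLM} has a negative answer. Remark \ref{gap} locates the gap in the argument of \cite{CKLM}.

The first counterexamples to the depth formula for Tor-independent modules are due to Kimura-Lyle-Otake-Takahashi \cite{KLOT}. They occur over Gorenstein rings that are not AB, whose existence goes back to Jorgensen-\c{S}ega \cite{JS}. No example over a Gorenstein ring can involve a module of finite reducing projective dimension, by Proposition \ref{full}, so a different construction is needed. We start from an eventually periodic resolution, and we perturb its first few differentials by square-zero terms without changing its periodic tail.

Section 2 contains definitions and the statements of three auxiliary results, which are proved in section 5. Theorems \ref{introA} and \ref{introB} are proved in section 3. In section 4 we give conditions under which the full depth formula holds over any local ring. There we also extend the dependency formula of Jorgensen \cite{Jo}:

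\begin{thm}\label{introC}
Let $M$ and $N$ be nonzero $R$-modules such that $\rpd_R(M)<\infty$ and $\Tor_i^R(M,N)=0$ for all $i\gg0$. Set
\[
s=\sup\bigl\{\depth(R_\fp)-\depth_{R_\fp}(M_\fp)-\depth_{R_\fp}(N_\fp)\mid\fp\in\Spec(R)\bigr\}.
\]
Then $\sup\{i:\Tor_i^R(M,N)\neq0\}=\max\{0,s\}$. If $R$ is Cohen-Macaulay, then $s\geq0$.
\end{thm}

The Cohen-Macaulay case is \cite[1.3]{CKLM}, which was deduced there from \cite[3.3]{CKLM}. One case that we do not settle is the depth formula for $\rpd_R(M)=2$; see Question \ref{open}.

\section{Definitions, preliminary results, and examples}

We write $\Omega_R^iM$ for the $i$-th syzygy in the minimal free resolution of $M$, and $\beta_i(M)$ for the $i$-th Betti number. We set $\q^R(M,N)=\sup\{i:\Tor_i^R(M,N)\neq0\}$ and $\depth_R(0)=\infty$. A bar denotes reduction modulo the maximal ideal, or modulo the ideal of the variables over a graded ring.

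\begin{chunk}[Reducing projective dimension \cite{AC,AT}]\label{rdim}
A \emph{reducing sequence} of $M$ is a list of modules $M=K_0,\ldots,K_r$ with $\pd_R(K_r)<\infty$, together with exact sequences
\[
0\to K_{i-1}^{\oplus a_i}\to K_i\to\Omega_R^{n_i}K_{i-1}^{\oplus b_i}\to0\qquad(1\leq i\leq r),
\]
where $a_i,b_i\geq1$ and $n_i\geq0$. The infimum of such $r$ is $\rpd_R(M)$. Its finiteness localizes \cite[2.5]{CKLM}, and is equivalent to finiteness of the reducing complete intersection dimension \cite[2.7]{CDKM}.

Let $R\to R'$ be a local homomorphism with $\Tor_{>0}^R(M,R')=0$. By induction, the same vanishing holds for all $K_i$ and their syzygies. So the modules $K_i\otimes_RR'$ form a reducing sequence over $R'$, with unchanged Betti numbers.
\end{chunk}

\begin{chunk}[Reducible complexity \cite{Be}]\label{rcx}
The \emph{complexity} $\cx_R(M)$ is the least integer $c\geq0$ with $\beta_i(M)=O(i^{c-1})$. We say that $M$ has \emph{reducible complexity} if $r=\cx_R(M)$ is finite and $M$ has a reducing sequence $K_0,\ldots,K_r$ with $a_i=b_i=1$ and $\cx_R(K_i)=r-i$. Bergh also asks that the $K_i$ have equal depths, which is automatic for a maximal Cohen-Macaulay module over a Cohen-Macaulay ring.
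\end{chunk}

\begin{chunk}[Depth of complexes]\label{depth}
Let $U$ be a complex with finitely generated total homology. Its depth is $\inf\{i:\Ext_R^i(k,U)\neq0\}$. If $\rH_s(U)$ is the top nonzero homology module, then $\depth_R(U)\geq-s$, with equality if $\rH_s(U)$ has depth zero; see \cite{Iy}.

Fix a nonzero module $N$. For a module $L$ with $\q^R(L,N)<\infty$, put
\[
\delta_N(L)=\depth_R(L\lten_RN)-\depth_R(N)\quad\text{and}\quad\delta_N^-(L)=\min\{0,\delta_N(L)\}.
\]
The \emph{derived depth formula} for $L$ and $N$ is the equality $\delta_N(L)=\delta_R(L)$. If $L\neq0$ has finite projective dimension, then $\delta_N(L)=-\pd_R(L)$, by Foxby \cite[2.1]{Fo}. For an exact sequence $0\to L'\to L\to L''\to0$ of modules on which $\delta_N$ is defined, the depth lemma gives:
\begin{enumerate}[\rm(i)]
\item $\delta_N(L')\geq\min\{\delta_N(L),\delta_N(L'')+1\}$.
\item $\delta_N(L)\geq\min\{\delta_N(L'),\delta_N(L'')\}$.
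\item $\delta_N(L'')\geq\min\{\delta_N(L),\delta_N(L')-1\}$.
\end{enumerate}
\end{chunk}

The rest of this section prepares the construction. We fix a field $k$ and an integer $d\geq2$.

\begin{chunk}\label{dual}
Set $D=k[x]/(x^2)$. The differential of a minimal complex $U$ of finite free $D$-modules has the form $x\xi_i$, for $k$-linear maps $\xi_i\colon\ov U_i\to\ov U_{i-1}$. One has
\[
\dim_k\rH_i(U)=\dim_k\ker\xi_i+\dim_k\coker\xi_{i+1}.
\]
\end{chunk}

\begin{chunk}[$X$-exact modules]\label{Xexact}
Let $Y=(y_{ij})$ be a $2\times2$ matrix of variables, and let $\mathfrak y$ be the ideal generated by its entries. Set
\[
S=k[x,y_{11},y_{12},y_{21},y_{22}]/\bigl((x^2)+\mathfrak y^2\bigr),\qquad
X=\begin{pmatrix}0&xI_2+Y\\ xI_2-Y&0\end{pmatrix}.
\]
Then $X^2=0$ over $S$. Modulo $\mathfrak y$ we have $X=xJ$, where $J$ is a permutation matrix. Call an $S$-module $V$, not necessarily finitely generated, \emph{$X$-exact} if $\ker X=\im X$ on the module $V^4$ of column vectors.

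If two terms of a short exact sequence are $X$-exact, then so is the third, by the long exact homology sequence. A module that is killed by $\mathfrak y$ and is free over $D$ is $X$-exact. The sequence $0\to\mathfrak yS\to S\to D\to0$ and its $k$-dual therefore show that $S$ and $\Hom_k(S,k)$ are $X$-exact.
\end{chunk}

The next example is the source of the failure of the depth formula. It is a module on which $X$ is exact but the transpose of $X$ is not.

\begin{eg}\label{egA}
Let $A$ have $k$-basis $a_1,a_2,b_1,b_2$. Define
\[
xA=0,\qquad y_{ij}b_l=0,\qquad y_{ij}a_i=(-1)^ib_j,\qquad y_{ij}a_l=0\ \text{ for }l\neq i.
\]
Any product of two variables acts as zero, so $A$ is an $S$-module.

The matrix $Y$ sends the vector in $A^2$ with sole entry $a_l$ in position $j$ to the vector with sole entry $(-1)^lb_j$ in position $l$. Thus $Y$ maps $(ka_1+ka_2)^2$ bijectively onto $(kb_1+kb_2)^2$, and it kills the latter space. Hence $A$ is $X$-exact.

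On the other hand, $y_{1j}a_1+y_{2j}a_2=-b_j+b_j=0$ for $j=1,2$. Consequently the map
\[
\psi\colon S^4\to A^2,\qquad(s_1,s_2,s_3,s_4)\mapsto(s_1a_1+s_2a_2,\ s_3a_1+s_4a_2),
\]
satisfies $\psi X=0$. Moreover $\ov\psi$ is bijective.
\end{eg}

Set $P=k[u_1,\ldots,u_d]$ and $H=P[x]/(x^2)$, graded by $\deg u_i=1$ and $\deg x=0$. Let $\widehat H=D\ps{u_1,\ldots,u_d}$, and note that $D=H/(u_1,\ldots,u_d)$. The proofs of \ref{seed}, \ref{perturb}, and \ref{descent} below are postponed to section 5.

\begin{chunk}\label{seed}
There are nonzero graded modules of finite length, $Z$ over $P$ and $L$ over $H$, whose minimal graded free resolutions $C$ and $E$, respectively, satisfy the following:
\begin{enumerate}[\rm(i)]
\item The modules $E_i$ with $i\geq1$ all have the same positive rank, and $\Omega_{\widehat H}^{d+2}L\cong\Omega_{\widehat H}^dL$.
\item $C\otimes_PH$ is a subcomplex of $E$, and is a direct summand in each homological degree.
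\item Write the differential of $E\otimes_HD$ as $x\xi_i$. Then $\xi_i$ is bijective for $i>d$. For all $i\geq1$ one has $\xi_i(\ov C_i)=0$ and $\ov E_{i-1}=\im\xi_i+\ov C_{i-1}$.
\end{enumerate}
\end{chunk}

\begin{eg}
For $d=2$, the proof of \ref{seed} shows that one may take
\[
Z=(u_1,u_2)P/(u_1^2,u_2^2)P\quad\text{and}\quad L=(u_1,u_2)H/(u_1^2,u_2^2,xu_1u_2)H.
\]
Their Betti numbers are $2,3,1$ and $2,4,4,4,\ldots$. This case already gives the one-dimensional example in Theorem \ref{introB}.
\end{eg}

\begin{chunk}\label{setup}
For an integer $n\geq1$, set
\[
Q=S\ps{u_1,\ldots,u_d,v_1,\ldots,v_d}/(u_1^n-v_1^n,\ldots,u_d^n-v_d^n).
\]
This is a Cohen-Macaulay local ring of dimension $d$, and each of $u_1,\ldots,u_d$ and $v_1,\ldots,v_d$ is a system of parameters.

We let $\widehat H$ act on $Q^4$ in two ways. In both, $x$ acts as the matrix $X$. The variable $u_i$ acts as $u_i$ in the first and as $v_i$ in the second. Let $(F,\partial)$ and $(F',\partial')$ be the two resulting complexes $E\otimes_HQ^4$. They are minimal complexes of free $Q$-modules. Let $B\subseteq F$ and $B'\subseteq F'$ be the subcomplexes obtained from $C_{<d}=(C_{d-1}\to\cdots\to C_0)$.
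\end{chunk}

\begin{chunk}\label{perturb}
In the setting of \ref{setup}, the following hold:
\begin{enumerate}[\rm(i)]
\item If $V$ is an $X$-exact maximal Cohen-Macaulay $Q$-module, for example $V=Q$, then the homology of $F\otimes_QV$ and of $F'\otimes_QV$ lies in degree zero and has finite length.
\item If $n\gg0$, then there are an $X$-exact maximal Cohen-Macaulay $Q$-module $W$ and $Q$-linear maps $z_i\colon F_i\to B'_{i-1}\otimes_QW$ for $i\geq1$, with $z_i=0$ for $i>d$, such that:
\begin{enumerate}[\rm(a)]
\item $\partial'_iz_{i+1}+z_i\partial_{i+1}=0$ for all $i\geq1$.
\item Given any $k$-linear maps $\alpha_i\colon\ov F_i\to\ov{B'}_{i-1}$ for $1\leq i\leq d$, there is a $Q$-linear map $\lambda\colon W\to k$ such that $(1\otimes\lambda)z_i$ induces $\alpha_i$ for each $i$.
\end{enumerate}
\end{enumerate}
\end{chunk}

\begin{chunk}\label{descent}
Let $(T,\fn)$ be a Cohen-Macaulay local ring of dimension $d$, and let $M$ be a $T$-module of finite length with $0\neq\Omega_T^dM\cong\Omega_T^{d+2}M$. Let $t_1,\ldots,t_d$ be a $T$-regular sequence in $\fn\Ann_T(M)$, and set $T_0=T/(t_1,\ldots,t_d)$. Then $M$ has reducible complexity over $T_0$, and $\cx_{T_0}(M)=d+1$.
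\end{chunk}

\section{Main results}

We begin with the positive result. The following lemma is a variant of \cite[2.16]{CKLM} that needs no hypothesis on depths.

\begin{lem}\label{step}
Let $N\neq0$ and $\q^R(M,N)<\infty$. If $0\to M^{\oplus a}\to K\to\Omega_R^nM^{\oplus b}\to0$ is exact with $a,b\geq1$ and $n\geq0$, then $\q^R(K,N)<\infty$ and $\delta_N^-(K)=\delta_N^-(M)$.
\end{lem}

\begin{proof}
The first claim follows from the long exact sequence of Tor. Since $\delta_N$ is zero on nonzero free modules, repeated use of \ref{depth}(i) gives $\delta_N(\Omega_R^nM)\geq\delta_N^-(M)$. Hence $\delta_N^-(K)\geq\delta_N^-(M)$ by \ref{depth}(ii). This finishes the proof if $\delta_N(M)\geq0$. If $\delta_N(M)<0$, then \ref{depth}(i) gives $\delta_N(M)\geq\min\{\delta_N(K),\delta_N(M)+1\}$, so $\delta_N(K)\leq\delta_N(M)$.
\end{proof}

\begin{thm}\label{trunc}
Let $M$ and $N$ be nonzero $R$-modules with $\q^R(M,N)<\infty$, and let $K_0,\ldots,K_r$ be a reducing sequence of $M$. Then
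\[
\min\{0,\ \depth_R(M\lten_RN)-\depth_R(N)\}=\min\{0,\ \depth_R(M)-\depth(R)\},
\]
and both sides equal $-\pd_R(K_r)$. In particular, the derived depth formula holds if $\depth_R(M)<\depth(R)$, or if $\depth_R(M\lten_RN)<\depth_R(N)$.
\end{thm}

\begin{proof}
By Lemma \ref{step} and \ref{depth}, we have $\delta_N^-(M)=\delta_N^-(K_r)=-\pd_R(K_r)$. The same holds with $R$ in place of $N$.
\end{proof}

We turn to the construction. For two nonzero modules of finite length over a Cohen-Macaulay ring of dimension $d$, the derived depth formula says that the last nonzero Tor lies in degree $d$.

\begin{prop}\label{mainprop}
For every field $k$ and every $d\geq2$, there are a complete Cohen-Macaulay local $k$-algebra $T$ of dimension $d$ and a $T$-module $M$ of finite length such that:
\begin{enumerate}[\rm(i)]
\item $0\neq\Omega_T^dM\cong\Omega_T^{d+2}M$.
\item For each $q=1,\ldots,d$, there is a $T$-module $D_q$ of length two with $\q^T(M,D_q)=q$.
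\end{enumerate}
\end{prop}

\begin{proof}
Take $n$, $W$, and $z_i$ as in \ref{perturb}(ii). Interchanging the variables $u$ and $v$ gives a module $W'$ and maps $z'_i\colon F'_i\to B_{i-1}\otimes_QW'$ with the symmetric properties. Let $T$ be the trivial extension $Q\ltimes(W\oplus W')$. It is a complete Cohen-Macaulay local ring of dimension $d$.

We regard $z_i$ and $z_i'$ as matrices with entries in the square-zero ideal $W\oplus W'$ of $T$, and set
\[
\mathbb F_i=(F_i\oplus F'_i)\otimes_QT,\qquad
\Delta_i=\begin{pmatrix}\partial_i&z'_i\\ z_i&\partial'_i\end{pmatrix}\colon\mathbb F_i\to\mathbb F_{i-1}.
\]
By \ref{perturb}(ii)(a), $\mathbb F$ is a complex, and it is minimal. There is an exact sequence of complexes
\[
0\to(F\oplus F')\otimes_Q(W\oplus W')\to\mathbb F\to F\oplus F'\to0.
\]
So \ref{perturb}(i) shows that $\mathbb F$ is the minimal free resolution of a $T$-module $M$ of finite length.

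For $i\geq d$ we have $\Delta_{i+1}=\partial_{i+1}\oplus\partial'_{i+1}$. Hence $\Omega_T^iM\cong\Omega_{\widehat H}^iL\otimes_{\widehat H}(T^4\oplus T^4)$, where $\widehat H$ acts on the two summands as in \ref{setup}. Part (i) now follows from \ref{seed}(i).

For (ii), let $\pi\colon Q\to D$ send $x$ to $x$ and all other variables to zero. Identify both $\ov F_i$ and $\ov{F'}_i$ with $V_i=\ov E_i\otimes_kk^4$. For $i<d$ this identifies $\ov B_i$ and $\ov{B'}_i$ with $\ov C_i\otimes_kk^4$. Under $\pi$, both $\partial_i$ and $\partial'_i$ become $x\eta_i$, where $\eta_i=\xi_i\otimes J$.

Fix $q$, and set $\alpha_i=0$ if $i\leq q$ or $i>d$. For $q<i\leq d$, use \ref{seed}(iii) to choose a subspace $U_{i-1}\subseteq\ov B_{i-1}$ with $V_{i-1}=\im\eta_i\oplus U_{i-1}$. As $i\geq2$, the spaces $V_i$ and $V_{i-1}$ have equal dimension, so $\dim_kU_{i-1}=\dim_k\ker\eta_i$. Choose a map $\alpha_i\colon V_i\to U_{i-1}$ that is injective on $\ker\eta_i$.

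Let $\lambda\colon W\to k$ and $\lambda'\colon W'\to k$ be given by \ref{perturb}(ii)(b) for these maps. Then
\[
T\to D,\qquad(r,w,w')\mapsto\pi(r)+\bigl(\lambda(w)+\lambda'(w')\bigr)x,
\]
is a surjective ring homomorphism. Let $D_q$ be $D$ with the resulting $T$-module structure. The differential of $\mathbb F\otimes_TD_q$ is $x\theta_i$, where
\[
\theta_i=\begin{pmatrix}\eta_i&\alpha_i\\ \alpha_i&\eta_i\end{pmatrix}\colon V_i\oplus V_i\to V_{i-1}\oplus V_{i-1}.
\]

Suppose $q<i\leq d$ and $\theta_i(g,g')=0$. Since $\im\eta_i\cap U_{i-1}=0$, both $g$ and $g'$ lie in $\ker\eta_i\cap\ker\alpha_i=0$. Thus $\theta_i$ is injective, and hence bijective. For $i>d$ it is bijective by \ref{seed}(iii). Finally, $\theta_q$ is not injective, because $\xi_q(\ov C_q)=0$ and $C_q\neq0$, as $\pd_P(Z)=d\geq q$. By \ref{dual}, we conclude that $\q^T(M,D_q)=q$.
\end{proof}

Next we descend to an Artinian quotient of $T$, adjoin variables, and replace a complex by one of its syzygies. The relation between depth formulas for complexes and for modules is studied in general by Kimura-Lyle-Soto Levins \cite{KLS}.

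\begin{proof}[Proof of Theorem \ref{introB}]
Set $d=e+1$, and let $T$ and $M_0$ be the ring and module of Proposition \ref{mainprop}. Let $\fn$ be the maximal ideal of $T$. The ideal $\fn\Ann_T(M_0)$ is $\fn$-primary, so it contains a regular sequence $t_1,\ldots,t_d$. Set
\[
T_0=T/(t_1,\ldots,t_d),\qquad R=T_0\ps{w_1,\ldots,w_e},\qquad M=M_0\otimes_{T_0}R.
\]
Then $R$ is Cohen-Macaulay of dimension $e$, and $M$ is maximal Cohen-Macaulay. Part (i) follows from \ref{descent} by flat base change.

For (ii) we use the following observation. Let $U$ be a complex of maximal Cohen-Macaulay $R$-modules whose top nonzero homology module $\rH_s(U)$ has finite length. Set $U^{(l)}=\coker(U_{l+1}\to U_l)$. Then
\begin{equation}\tag{$*$}
\depth_R(U^{(s+l)})=l\quad\text{for }0\leq l\leq e.
\end{equation}
Indeed, $U^{(s)}$ contains $\rH_s(U)$, so it has depth zero. The other cases follow from the depth lemma and the exact sequences $0\to U^{(s+l+1)}\to U_{s+l}\to U^{(s+l)}\to0$.

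Given $0\leq i\leq j\leq e$, put $q=d-(j-i)$, so that $1\leq q\leq d$. View $T_0\lten_TD_q$ as an $R$-complex through $R\to T_0$. Let $G$ be a resolution of it by finite free $R$-modules in nonnegative degrees. Then $\rH(G)$ is the Koszul homology of $t_1,\ldots,t_d$ on $D_q$, so it has finite length and top degree $d$. Also
\[
M\otimes_RG\simeq M_0\lten_{T_0}(T_0\lten_TD_q)\simeq M_0\lten_TD_q,
\]
so $\rH(M\otimes_RG)$ has finite length and top degree $q$.

Set $N_{i,j}=G^{(d+i)}$. Up to shift, $G_{\geq d+i}$ is a free resolution of $N_{i,j}$. Therefore
\[
\Tor_l^R(M,N_{i,j})=\rH_{d+i+l}(M\otimes_RG)=0\quad\text{for all }l\geq1.
\]
By $(*)$, the module $N_{i,j}$ has depth $i$. Since $d+i=q+j$, we have $M\otimes_RN_{i,j}=(M\otimes_RG)^{(q+j)}$, and $(*)$ shows that this module has depth $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introA}]
Theorem \ref{trunc} gives (i)$\Rightarrow$(ii). Assume (ii).

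\emph{Case} 1: $m\geq r$ and $t\geq n$. Take $R$ and $M$ from Theorem \ref{introB} with $e\geq\max\{1,m,t\}$. Set $R'=R\ltimes N_{r,m}$ and $M'=M\otimes_RR'$. Then $R'$ has depth $r$ and $M'$ has depth $m$. Moreover $\rpd_{R'}(M')<\infty$ by \ref{rdim}. View $N_{n,t}$ as an $R'$-module through $R'\to R$. It has depth $n$, and
\[
M'\lten_{R'}N_{n,t}\simeq M\lten_RN_{n,t}\simeq M\otimes_RN_{n,t}
\]
is a module of depth $t$.

\emph{Case} 2: $c=r-m=n-t>0$. By Case 1 there is a local ring $R_1$ of depth $m$ with a module $N_1$ of depth $t$. Take $R=R_1\ps{w_1,\ldots,w_c}$, $M=R/(w_1,\ldots,w_c)$, and $N=N_1\otimes_{R_1}R$.
\end{proof}

\begin{rmk}\label{gap}
Let $0\to M^{\oplus a}\to K\to\Omega_R^nM^{\oplus b}\to0$ be exact, with $n\geq1$ and $q=\q^R(M,N)<\infty$. It is claimed in \cite[2.14(iii)]{CKLM} that $\Tor_q^R(M,N)$ and $\Tor_q^R(K,N)$ have equal depths, on the grounds that $\Tor_q^R(\Omega_R^nM,N)=0$. This vanishing holds for $q\geq1$. For $q=0$, however, the module in question is $\Omega_R^nM\otimes_RN$, which is nonzero unless one factor is zero.

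The claim enters the proof of \cite[3.3]{CKLM} through \cite[3.1(iii) and 3.2(iii)]{CKLM}, in the base case $\dim(R)\leq1$ of the induction. Parts (i) and (ii) of \cite[3.2]{CKLM} do not depend on it.
\end{rmk}

\section{Corollaries and further results}

We first show that the full derived depth formula holds, over any local ring, under various additional hypotheses.

\begin{lem}\label{second}
Let $N\neq0$, and let $0\to U\to F_1\to F_0\to V\to0$ be an exact sequence of $R$-modules with $F_0,F_1$ free and $U\neq0$. If $\q^R(V,N)<\infty$ and $\delta_N(V)\geq0$, then $\delta_N(U)=0$.
\end{lem}

\begin{proof}
Let $U'$ be the image of $F_1\to F_0$. By \ref{depth}(i), $\delta_N(U')\geq0$ and $\delta_N(U)\geq0$. Set $n=\depth_R(N)$ and $h^i(-)=\Ext_R^i(k,-\lten_RN)$. As $h^{n-1}$ vanishes on $V$ and $U'$, the sequence $0\to h^n(U)\to h^n(F_1)\to h^n(F_0)$ is exact.

Its last map is obtained by tensoring $\ov F_1\to\ov F_0$ with the nonzero vector space $h^n(R)$. Since $F_1\to F_0$ is not injective, neither is $\ov F_1\to\ov F_0$. Hence $h^n(U)\neq0$.
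\end{proof}

\begin{prop}\label{full}
Let $M$ and $N$ be nonzero $R$-modules with $\rpd_R(M)<\infty$ and $\q^R(M,N)<\infty$. Then the derived depth formula holds for $\Omega_RM$ and $N$. It holds for $M$ and $N$ in each of these cases:
\begin{enumerate}[\rm(i)]
\item $\rpd_R(M)\leq1$.
\item $M$ or $N$ has finite Gorenstein dimension (for example, $R$ is Gorenstein).
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{depth} we may assume $\pd_R(M)=\infty$. Let $K_0,\ldots,K_r$ be a shortest reducing sequence of $M$, and set $p=\pd_R(K_r)$. For the first assertion and for (i), it suffices to show that $\delta_N(\Omega_RM)$, respectively $\delta_N(M)$, does not depend on $N$.

If $p>0$, then $\delta_N(M)=-p$ by Theorem \ref{trunc}, and $\delta_N(\Omega_RM)=1-p$ by \ref{depth}(i) and (iii).

Assume $p=0$. Then $\delta_N\geq0$ on all $K_i$ and their syzygies. Composing embeddings $K_{i-1}\subseteq K_{i-1}^{\oplus a_i}\subseteq K_i$, we embed $M$ in the free module $K_r$. The cokernel is filtered by copies of the $K_i$ and their syzygies, so it has $\delta_N\geq0$. Lemma \ref{second} now gives $\delta_N(\Omega_RM)=0$. For $n\geq1$, the module $\Omega_R^nM$ also embeds in a free module with a cokernel on which $\delta_N\geq0$. If $r=1$, we splice $b_1$ copies of the embedding of $\Omega_R^{n_1}M$ with the sequence $0\to M^{\oplus a_1}\to K_1\to\Omega_R^{n_1}M^{\oplus b_1}\to0$. Lemma \ref{second} then gives $\delta_N(M)=0$.

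For (ii), let $\tau_i$ be the Tate homology functor $\widehat{\Tor}{}_i^R(N,-)$ if $N$ has finite Gorenstein dimension, and $\widehat{\Tor}{}_i^R(-,N)$ otherwise. In the second case all $K_j$ and their syzygies have finite Gorenstein dimension, so $\tau_i$ is defined on them. These functors have long exact sequences, vanish on modules of finite projective dimension, and agree with Tor for $i\gg0$. If $\tau_*(K_j)=0$, then
\[
\tau_i(K_{j-1})^{\oplus a_j}\cong\tau_{i+n_j+1}(K_{j-1})^{\oplus b_j}\quad\text{for all }i\in\mathbb Z.
\]
As $\tau_i(K_{j-1})=0$ for $i\gg0$, it follows that $\tau_*(K_{j-1})=0$. Starting from $j=r$, we get $\tau_*(M)=0$. By Christensen-Jorgensen \cite[2.3]{CJ}, the vanishing of all Tate homology implies the derived depth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introC}]
Set $q=\q^R(M,N)$ and
\[
f(\fp)=\depth(R_\fp)-\depth_{R_\fp}(M_\fp)-\depth_{R_\fp}(N_\fp),\qquad
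g(\fp)=\depth_{R_\fp}(M_\fp\lten_{R_\fp}N_\fp).
\]
By \ref{depth}, we have $g(\fp)\geq-q$. If $f(\fp)>0$, then $\depth_{R_\fp}(M_\fp)<\depth(R_\fp)$, so Theorem \ref{trunc} over $R_\fp$ gives $f(\fp)=-g(\fp)\leq q$. Thus $\max\{0,s\}\leq q$.

Now take $\fp\in\Ass_R\Tor_q^R(M,N)$, so that $g(\fp)=-q$. If $q>0$ or $\depth_{R_\fp}(N_\fp)>0$, then $g(\fp)<\depth_{R_\fp}(N_\fp)$, and Theorem \ref{trunc} gives $f(\fp)=q$. This proves $q=\max\{0,s\}$. In the remaining case $q=0=\depth_{R_\fp}(N_\fp)$, the same theorem gives $\depth_{R_\fp}(M_\fp)\geq\depth(R_\fp)$. If $R$ is Cohen-Macaulay, this is an equality, and again $f(\fp)=q$.
\end{proof}

\begin{eg}
The number $s$ in Theorem \ref{introC} can be negative. Take $e=1$ in Theorem \ref{introB}, and set $R'=R\ltimes N_{0,1}$ and $M'=M\otimes_RR'$. Then $\depth(R')=0$ and $\depth_{R'}(M')=1$. The $R'$-module $R/(w_1)$ has finite length and is Tor-independent of $M'$. For this pair $s=-1$.
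\end{eg}

\begin{rmk}
The depth formula holds for Tor-independent modules if one of them has finite quasi-projective dimension \cite[4.11]{GJT}. So Theorem \ref{introB} shows that reducible complexity does not imply finite quasi-projective dimension. In contrast, finite complete intersection dimension does \cite{DFG}.
\end{rmk}

The depth formula holds if $\rpd_R(M)\leq1$, by Proposition \ref{full}. It fails for a module with $\rpd_R(M)\leq3$, by Theorem \ref{introB} with $e=1$. Our methods do not decide the case in between.

\begin{ques}\label{open}
Does the depth formula hold for Tor-independent $R$-modules $M$ and $N$ with $\rpd_R(M)=2$?
\end{ques}

\section{Proofs of \ref{seed}, \ref{perturb}, and \ref{descent}}

The following lemma is a graded instance of \cite[1.1]{BEKS}. We recall the argument of Berkesch-Erman-Kummini-Sam, since we need the grading.

\begin{lem}\label{shape}
There are a graded $P$-module $Z$ of finite length and an integer $s\geq1$ such that $\beta_i(Z)=s\sum_{j\geq i}\binom dj$ for all $i\geq1$.
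\end{lem}

\begin{proof}
Let $\varepsilon_0,\ldots,\varepsilon_d$ be the standard basis of $\mathbb Q^{d+1}$. The vectors $\varepsilon_i+\varepsilon_{i+1}$, for $0\leq i<d$, form a basis of the hyperplane $\Pi$ of vectors with alternating sum zero. Set
\[
\gamma=\sum_{i=0}^{d-1}c_i(\varepsilon_i+\varepsilon_{i+1}),\quad\text{where }c_i=\sum_{j\geq i}\binom{d-1}j>0.
\]
By Pascal's rule, $\gamma_i=\sum_{j\geq i}\binom dj$ for $1\leq i\leq d$.

For any integers $n_0<\cdots<n_d$, Eisenbud-Schreyer \cite[0.1]{ES} construct a graded $P$-module of finite length with a pure resolution in these degrees. Its Betti vector lies in $\Pi$, and is proportional to $\bigl(\prod_{j\neq l}|n_j-n_l|^{-1}\bigr)_{l}$. Take $n_{i+1}-n_i=1$, and let all other gaps equal $m$. As $m\to\infty$, the ray through this vector tends to the ray through $\varepsilon_i+\varepsilon_{i+1}$.

Hence, for large $m$, the $d$ Betti vectors so obtained form a basis of $\Pi$ in which $\gamma$ has positive rational coordinates. After clearing denominators, we take for $Z$ the corresponding direct sum.
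\end{proof}

\begin{proof}[Proof of \ref{seed}]
Take $Z$ and $s$ from Lemma \ref{shape}, so that $\dim_k\Soc(Z)=\beta_d(Z)=s$. The $H$-module $Z\otimes_PH=Z\oplus xZ$ is resolved by $C\otimes_PH$. Set
\[
L=(Z\otimes_PH)/x\Soc(Z).
\]
The minimal resolution of $k$ over $H$ is the tensor product of the Koszul complex on $u_1,\ldots,u_d$ with $\cdots\xrightarrow{x}H\xrightarrow{x}H$. Up to internal shifts, the minimal resolution $E''$ of $x\Soc(Z)$ is a sum of $s$ copies of it.

Give $H$ a second grading, by the degree in $x$, and choose the comparison map $E''\to C\otimes_PH$ to be bihomogeneous. Its source is generated in positive $x$-degree, and its target is generated in $x$-degree zero. So its entries lie in $xH$, and its mapping cone is the minimal resolution $E$ of $L$. This proves (ii).

For $i\geq1$, the rank of $E_i$ is
\[
s\sum_{j\geq i}\binom dj+s\sum_{j\leq i-1}\binom dj=2^ds.
\]
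Over the hypersurface $\widehat H$, a maximal Cohen-Macaulay module without free summands has a two-periodic minimal resolution with constant Betti numbers \cite[6.1]{Ei}. As $\beta_d(L)=\beta_{d+1}(L)$, the maximal Cohen-Macaulay module $\Omega_{\widehat H}^dL$ has no nonzero free summand. This proves (i).

The differential of $C$ has entries in $(u_1,\ldots,u_d)$, so $\xi_i(\ov C_i)=0$. The map $\ov{E''}_{i-1}\to\ov{E''}_{i-2}$ induced by $\xi_i$ is surjective, by the description of $E''$. Thus $\ov E_{i-1}=\im\xi_i+\ov C_{i-1}$. Finally $\pd_H(D)=d$, so $\rH_i(E\otimes_HD)=0$ for $i>d$. For such $i$, the map $\xi_i$ is injective by \ref{dual}, and hence bijective by (i).
\end{proof}

\begin{proof}[Proof of \ref{perturb}]
We have $Q=S\otimes_k\Gamma$, where $\Gamma$ is a complete intersection. So the canonical module of $Q$ is $\omega=\Hom_k(S,k)\otimes_k\Gamma$. By \ref{Xexact}, both $Q$ and $\omega$ are $X$-exact.

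(i) By symmetry it suffices to treat $F$. The sequence $\mathbf u=u_1,\ldots,u_d$ is $V$-regular, so $V/\mathbf uV$ is $X$-exact by \ref{Xexact}. This means that $V^4/\mathbf uV^4$ is free over $\widehat H/\mathbf u\widehat H=D$. Therefore the finitely generated $\widehat H$-module $V^4$ is free. The claim follows, since $F\otimes_QV=E\otimes_HV^4$.

(ii) We first construct the required maps with coefficients in a sum of copies of $A$, and then lift them to a maximal Cohen-Macaulay module.

In Steps 1 and 2 we work over the graded ring
\[
Q^\circ=S[u_1,\ldots,u_d,v_1,\ldots,v_d]/(u_1^n-v_1^n,\ldots,u_d^n-v_d^n),
\]
where $S$ has degree zero and $\deg u_i=\deg v_i=1$. Its completion is $Q$. We keep the names $F$ and $B'$ for the graded complexes over $Q^\circ$ defined as in \ref{setup}. Set $G=\Hom_{Q^\circ}(B',F)$. Then $G_j=0$ for $j<1-d$, and
\[
G_1=\bigoplus_{i=1}^d\Hom_{Q^\circ}(B'_{i-1},F_i).
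\]
Choose an integer $c$, independent of $n$, such that $G_1$ is generated in internal degrees at most $c$.

\emph{Step} 1: \emph{If $n\gg0$, then $\rH_j(G)$ vanishes in internal degrees at most $c$, for all $j>1-d$.}

Since $S$ is $X$-exact, $S[\mathbf u]^4$ is free over $H$. Since $Q^\circ$ is free over $S[\mathbf u]$, the module $(Q^\circ)^4$ is also free over $H$. Thus $F$ resolves $L\otimes_H(Q^\circ)^4$.

Set $U=L\otimes_HS[\mathbf u]^4$, a finite-dimensional graded space that does not depend on $n$. If $n$ is so large that every $u_i^n$ kills $L$, then
\[
\rH_0(F)=U\otimes_{S[\mathbf u]}Q^\circ\cong U\otimes_kk[v_1,\ldots,v_d]/(v_1^n,\ldots,v_d^n).
\]
The complex $B'$ is extended from four copies of $C_{<d}$, written in the variables $v_i$. So, as a complex of graded vector spaces, $G$ is quasi-isomorphic to
\[
\Hom_{Q^\circ}(B',\rH_0(F))\cong U^4\otimes_k\Hom_P\bigl(C_{<d},P/(u_1^n,\ldots,u_d^n)\bigr).
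\]
For $n\gg0$, this agrees with $U^4\otimes_k\Hom_P(C_{<d},P)$ in internal degrees at most $c$. The latter complex is exact in homological degrees $j>1-d$, because $\Ext_P^l(Z,P)=0$ for $l<d$. We fix such an $n$.

\emph{Step} 2: \emph{A map from a $d$-th syzygy to a sum of copies of $A$.}

View $A$ as a $Q^\circ$-module killed by all $u_i$ and $v_i$, and set $A_i=\ov E_i\otimes_kA^2$. The map $\psi$ of Example \ref{egA} induces a map $(Q^\circ)^4\to A^2$ that kills the images of $X$ and of each $u_i$. So it induces maps $\psi_i\colon F_i\to A_i$, with $\ov\psi_i$ bijective. As $E$ is minimal, $\psi_i\partial_{i+1}=0$. Define
\[
\varphi\colon G_1\to W_0=\bigoplus_{i=1}^d\Hom_{Q^\circ}(B'_{i-1},A_i),\qquad(h_i)_i\mapsto(\psi_ih_i)_i.
\]
Then $W_0$ is a finite direct sum of copies of $A$, and $\ov\varphi$ is bijective.

The boundary of $g\in G_2$ is $\partial g-g\partial'$. The map $\varphi$ kills $\partial g$ because $\psi_i\partial_{i+1}=0$. It kills $g\partial'$ because the differential of $B'$ has entries in $(v_1,\ldots,v_d)$. It also kills every element of $G_1$ of internal degree greater than $c$, since such elements lie in $Q^\circ_{>0}G_1$.

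Now kill the homology of $G$ in homological degrees $2-d,3-d,\ldots$ successively, by adjoining homogeneous free generators that map to cycles generating that homology. By Step 1 and induction, all new generators can be taken in internal degrees greater than $c$; indeed, adjoining such generators changes nothing in internal degrees at most $c$. We obtain a complex $\widetilde G\supseteq G$ of finite free modules, which is zero in homological degrees below $1-d$ and exact in degrees above $1-d$.

Extend $\varphi$ to $\widetilde G_1$ by sending the new generators to zero. The extension kills all elements of internal degree greater than $c$, and so it kills the boundaries of the new generators of $\widetilde G_2$. Hence $\varphi$ factors through $\Sigma=\coker(\widetilde G_2\to\widetilde G_1)$. This module is a $d$-th syzygy, in view of the exact sequence
\[
0\to\Sigma\to\widetilde G_0\to\widetilde G_{-1}\to\cdots\to\widetilde G_{1-d}.
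\]

\emph{Step} 3: \emph{Lifting.}

We now tensor with $Q$, without changing notation. Then $\Sigma$ is maximal Cohen-Macaulay. By Auslander-Buchweitz \cite{AB}, there is an exact sequence $0\to I\to W\to W_0\to0$, where $W$ is maximal Cohen-Macaulay and $I$ has a finite resolution by finite direct sums of copies of $\omega$. As $\omega$ and $W_0$ are $X$-exact, so are $I$ and $W$.

Since $\Ext_Q^1(\Sigma,I)=0$, the map $\Sigma\to W_0$ lifts to $W$. Composing with $G_1\to\Sigma$, we get a lift $\Phi\colon G_1\to W$ of $\varphi$ that kills the boundaries of $G_2$. The map $\ov\Phi$ is injective, because $\ov\varphi$ is.

The modules $F_i$ and $B'_{i-1}$ are finite free. So there are unique maps $z_i\colon F_i\to B'_{i-1}\otimes_QW$, for $1\leq i\leq d$, such that
\[
\Phi\bigl((h_i)_i\bigr)=\sum_{i=1}^d(-1)^i\tr(z_ih_i),
\]
where the traces take values in $W$. Set $z_i=0$ for $i>d$. For $1\leq i\leq d$ and $g\in\Hom_Q(B'_{i-1},F_{i+1})\subseteq G_2$, we have
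\[
0=\Phi(\partial_{i+1}g-g\partial'_i)=(-1)^i\tr\bigl((z_i\partial_{i+1}+\partial'_iz_{i+1})g\bigr).
\]
Here the terms involving $\partial'_i$ are absent when $i=d$. As $g$ is arbitrary, (a) follows.

Finally, let the maps $\alpha_i$ be given. Since $\ov\Phi$ is injective, the functional $(h_i)_i\mapsto\sum_i(-1)^i\tr(\alpha_ih_i)$ on $\ov G_1$ extends to a functional on $\ov W$. The resulting map $\lambda\colon W\to k$ satisfies (b), because the trace pairing is nondegenerate.
\end{proof}

The exact sequences in the last proof are the standard ones attached to a regular element. They play the same role here as they do over complete intersections in \cite{Be}.

\begin{proof}[Proof of \ref{descent}]
For $0\leq j\leq d$, set $T_j=T/(t_{j+1},\ldots,t_d)$, a Cohen-Macaulay ring of dimension $j$. By a theorem of Shamash \cite[3.3.5]{Av}, factoring out a regular element of $\fn\Ann(M)$ divides the Poincar\'e series $\sum_i\beta_i(M)\zeta^i$ by $1-\zeta^2$. The Betti numbers of $M$ over $T$ are positive and bounded, so $\cx_{T_j}(M)=d-j+1$.

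Define $L_0=M$ and $L_{j+1}=\Omega_{T_{j+1}}L_j$. By the depth lemma, $L_j$ is a maximal Cohen-Macaulay $T_j$-module. Tensoring the defining sequence of $L_{j+1}$ with $T_j$, and using $\Tor_1^{T_{j+1}}(L_j,T_j)\cong L_j$, we get an exact sequence
\[
0\to L_j\to L_{j+1}/t_{j+1}L_{j+1}\to\Omega_{T_j}L_j\to0
\]
of maximal Cohen-Macaulay $T_j$-modules. Set $K_j=L_j\otimes_{T_j}T_0$. Reducing modulo $t_1,\ldots,t_j$ gives exact sequences
\[
0\to K_j\to K_{j+1}\to\Omega_{T_0}K_j\to0\qquad(0\leq j<d).
\]

Write $\sim$ for isomorphism up to free summands. Free $T_j$-modules have projective dimension at most one over $T_{j+1}$. So the horseshoe lemma gives $\Omega_{T_{j+1}}\Omega_{T_j}V\sim\Omega^2_{T_{j+1}}V$ for every $T_j$-module $V$. By induction, $L_j\sim\Omega_{T_j}^jM$. Consequently
\[
\cx_{T_0}(K_j)=\cx_{T_j}(L_j)=d-j+1.
\]

In particular $K_d\sim K$, where $K=\Omega_T^dM\otimes_TT_0$ satisfies $K\cong\Omega_{T_0}^2K$. Being a minimal syzygy, $K$ is killed by $\Soc(T_0)$, so it has no nonzero free summand. By the Krull-Schmidt theorem, $K_d\cong K\oplus T_0^{\oplus a}$ for some $a\geq0$. Take the exact sequence $0\to\Omega^2_{T_0}K\to T_0^{\oplus b}\to\Omega_{T_0}K\to0$, and add $T_0^{\oplus a}$ to its first two terms. This gives
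\[
0\to K_d\to K_{d+1}\to\Omega_{T_0}K_d\to0
\]
with $K_{d+1}$ free. So $K_0,\ldots,K_{d+1}$ is a reducing sequence as required in \ref{rcx}.
\end{proof}

\end{document}
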